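\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb}
\usepackage{hyperref}
\usepackage{enumerate}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\spa}{\operatorname{span}}
\newcommand{\esssup}{\operatorname*{ess\,sup}}
\newcommand{\ov}{\overline}
\newcommand{\ch}{\mathbf 1}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}

\begin{document}

\title{Density of Riesz wavelets}
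\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that Riesz wavelets are dense in $L^2(\R^n)$ for every fixed expansive dilation with real entries. This answers a question of Larson. We also prove that the set of Riesz wavelets is contractible, and hence path connected. For rational dilations and a suitable number of generators, including one generator for the dyadic dilation on the line, the approximating wavelets can be taken in the Schwartz class and associated with a smooth band-limited multiresolution analysis (MRA) of high multiplicity. High multiplicity is unavoidable: Riesz wavelets associated with MRAs of bounded multiplicity form a nowhere dense set.
\end{abstract}

\maketitle

\section{Introduction}\label{S1}

A function $\psi\in L^2(\R)$ is a Riesz wavelet if the system $\{2^{j/2}\psi(2^jx-k): j,k\in\Z\}$ is a Riesz basis of $L^2(\R)$, that is, the image of an orthonormal basis under a bounded invertible operator. The best known non-orthogonal examples are the biorthogonal wavelets of Cohen, Daubechies, and Feauveau \cite{CDF}. They come from a multiresolution analysis (MRA) and satisfy rigid identities. General Riesz wavelets need not satisfy these identities, and much less is known about them.

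In higher dimensions we fix a real $n\times n$ matrix $A$ which is expansive, meaning that its eigenvalues lie outside the closed unit disk. Let
\[
Df(x)=|\det A|^{1/2}f(Ax),\qquad T_kf(x)=f(x-k),\qquad f_{j,k}=D^jT_kf.
\]
A tuple $\Psi=(\psi^1,\ldots,\psi^L)$ in the Hilbert space $\cL=L^2(\R^n)^L$ is a Riesz wavelet if
\begin{equation}\label{affine}
\{\psi^l_{j,k}: j\in\Z,\ k\in\Z^n,\ l=1,\ldots,L\}
\end{equation}
is a Riesz basis of $L^2(\R^n)$. Orthonormal wavelets and frame wavelets are defined in the same way. We write $\cR\subset\cL$ for the set of Riesz wavelets, and we put
\[
V_j(\Psi)=\ov{\spa}\{\psi^l_{i,k}: i<j,\ k\in\Z^n,\ l=1,\ldots,L\}.
\]

The study of sets of wavelets as subsets of $L^2$ goes back to Dai and Larson \cite{DL}, the Wutam Consortium \cite{Wu}, and Speegle \cite{Sp}. Larson \cite{La} asked whether Riesz wavelets are dense in $L^2(\R)$, and also whether they form a connected set. The density question is among the open problems collected by Bownik and Rzeszotnik \cite{BR}. For the larger class of frame wavelets both questions were answered by Bownik \cite{B07}.

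\begin{theorem}\label{intro0}
The set of dyadic frame wavelets is dense in $L^2(\R)$ and path connected.
\end{theorem}

Han and Larson \cite{HL} obtained further results on the density and connectivity of frame wavelets, while tight frame wavelets are known not to be dense \cite{B09}. For bases, the closest earlier result is due to Cabrelli and Molter \cite{CM}. They showed that generators of wavelet Riesz bases are dense if both the dilation and the lattice of translations may change with the generator. To the best of our knowledge, the problem for a fixed dilation and lattice has remained open in every case, including $A=2$ on the line.

In this paper we solve Larson's problem. The first of our three main results says that every function can be approximated by Riesz wavelets, and that the approximants can be chosen to depend continuously on the function.

\begin{theorem}\label{intro1}
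Let $A$ be a real expansive matrix and let $L\in\N$. Then $\cR$ is dense in $\cL$. Moreover, there is a continuous map $H:\cL\times[0,1]\to\cL$ such that
\[
H(F,0)=F\quad\text{and}\quad H(F,t)\in\cR\qquad\text{for all }F\in\cL,\ 0<t\le1.
\]
Consequently, $\cR$ is contractible and locally path connected, and so is every subset of $\cL$ which contains $\cR$.
\end{theorem}

Since Riesz bases are frames, Theorem \ref{intro1} also strengthens Theorem \ref{intro0}.

Our second result uses Bownik's construction of Meyer wavelets for rational dilations \cite{B25}. Write $\check L^2(K)$ for the space of $f\in L^2(\R^n)$ such that $\widehat f$ vanishes outside $K$. The idea of \cite{B25} is to trap a shift invariant space between two Paley--Wiener spaces,
\begin{equation}\label{trap}
\check L^2(\mathcal E)\subset V_0\subset\check L^2(A^\top\mathcal E),
\end{equation}
where $\mathcal E$ is an ellipsoid. The dilates of $V_0$ then form an MRA because of \eqref{trap}, and the price is a high multiplicity. For the wavelets $\Psi$ that we construct, $V_0(\Psi)$ is trapped in the same way, except that the two Paley--Wiener spaces may be many scales apart. In our setting refinability is automatic, and it is shift invariance that comes from the trapping. This gives the MRA in the second result. Meyer wavelets are understood here in the sense of Definition \ref{meyer}.

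\begin{theorem}\label{intro2}
Let $A$ be a rational expansive matrix which admits a Meyer wavelet with $L$ generators. Then the Riesz wavelets $\Psi$ with the following properties are dense in $\cL$:
\begin{enumerate}[(i)]
\item each $\widehat\psi^l$ belongs to $C_c^\infty(\R^n\setminus\{0\})$,
\item for some full rank lattice $\Lambda\subset\Z^n$, the spaces $V_j(\Psi)$ form an $(A,\Lambda)$-MRA whose scaling functions have Fourier transforms in $C_c^\infty(\R^n)$,
\item the basis dual to \eqref{affine} has the form $\{D^jT_\lambda\eta: j\in\Z,\ \lambda\in\Lambda,\ \eta\in\tilde\Psi\}$, where $\tilde\Psi$ is a finite set of functions with Fourier transforms in $C_c^\infty(\R^n\setminus\{0\})$.
\end{enumerate}
Riesz wavelets with generators in $C_c^\infty(\R^n)$ are dense in $\cL$ as well.
\end{theorem}

By \cite{B25}, the hypothesis holds for every rational expansive $A$ and some $L$. It holds with $L=2^n-1$ for $A=2\mathbf I$ by \cite{Mey}, and with $L=p-q$ for a reduced fraction $A=p/q>1$ on the line by \cite{Au}. In particular, every $f\in L^2(\R)$ is a limit of dyadic Riesz wavelets in $C_c^\infty(\R)$. The third result shows that the lattice and the multiplicity in Theorem \ref{intro2} must be allowed to vary.

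\begin{theorem}\label{intro3}
Let $A$ be a real expansive matrix and let $L\in\N$. For each full rank lattice $\Lambda\subset\Z^n$, the set of $\Psi\in\cR$ such that $V_0(\Psi)$ is invariant under translations by $\Lambda$ is nowhere dense in $\cL$. For each $N\in\N$, the same is true of the set of $\Psi\in\cR$ such that $\{V_j(\Psi)\}_{j\in\Z}$ is an MRA of multiplicity at most $N$ with respect to some full rank sublattice of $\Z^n$.
\end{theorem}

In Section \ref{S2} we compare the wavelet system of a given $F\in\cL$ with that of a reference orthonormal wavelet $\Theta$. The resulting transition operator $R_F$ has the property that $F+z\Theta$ is a Riesz wavelet exactly when $R_F+z$ is invertible. This alone is not enough, since the spectrum of $R_F$ may contain a disk around the origin; see Remark \ref{disk}.

In Section \ref{S3} we use the fact that $R_F$ acts along the orbits of a solvable group of affine maps. By a theorem of Connes, Feldman, and Weiss \cite{CFW}, these orbits can be cut into finite pieces by discarding a set of frequencies of small measure. After the cut, invertibility becomes a question about finite matrices. Towers were used in a similar spirit by Putnam \cite{Pu} to approximate by invertible elements in irrational rotation algebras. Here the perturbed operator must in addition be the transition operator of a wavelet system.

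We prove Theorem \ref{intro1} in Section \ref{S4}, where $\Theta$ comes from a wavelet set. In Section \ref{S5} we take $\Theta$ to be a Meyer wavelet and prove Theorem \ref{intro2}. There the transition operator and its inverse couple only boundedly many scales, which traps $V_0(\Psi)$ between two terms of the Meyer MRA. Theorem \ref{intro3} is proved in Section \ref{S6} by a dimension count.

\section{Transition operators between wavelet systems}\label{S2}

In this section we express the Riesz basis property in the frequency domain. Throughout the paper $A$ is a real expansive matrix, $B=A^\top$, $b=|\det A|$, and $Q=[0,1)^n$. Functions on $Q$ are extended $\Z^n$-periodically to $\R^n$. We use the normalization $\widehat f(\xi)=\int f(x)e^{-2\pi i\langle x,\xi\rangle}dx$. For $F=(f^1,\ldots,f^L)\in\cL$ we regard $\widehat F(\xi)$ as a row vector.

Let $\cH=\ell^2(\Z,L^2(Q,\C^L))$. Its elements are sequences $c=(c_j)_{j\in\Z}$ of functions whose values are column vectors. Let $e^l_{j,k}\in\cH$ be the sequence whose only nonzero term is the $j$-th one, equal to $e^{-2\pi i\langle k,x\rangle}$ times the $l$-th unit vector. These sequences form an orthonormal basis of $\cH$.

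\begin{definition}
We call $F\in\cL$ {\it tame} if the quantities
\[
\alpha(F)=\esssup_{\xi}\sum_{j\in\Z}|\widehat F(B^j\xi)|,
\qquad
\beta(F)=\esssup_{\xi}\sum_{k\in\Z^n}|\widehat F(\xi+k)|
\]
are finite. The synthesis operator $S_F$ of a tame $F$ is defined by
\begin{equation}\label{syn}
\widehat{S_Fc}(\xi)=\sum_{j\in\Z}b^{-j/2}\widehat F(B^{-j}\xi)\,c_j(B^{-j}\xi),\qquad c\in\cH.
\end{equation}
\end{definition}

The first lemma is a standard Bessel estimate.

\begin{lemma}\label{bessel}
If $F$ is tame, then $S_F:\cH\to L^2(\R^n)$ is bounded and $\|S_F\|^2\le\alpha(F)\beta(F)$. Moreover, $S_Fe^l_{j,k}=f^l_{j,k}$ and
\begin{equation}\label{ana}
(S_F^*f)_j(x)=b^{j/2}\sum_{k\in\Z^n}\widehat F(x+k)^*\widehat f(B^j(x+k)).
\end{equation}
\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality,
\[
|\widehat{S_Fc}(\xi)|^2\le\alpha(F)\sum_{j\in\Z}b^{-j}|\widehat F(B^{-j}\xi)|\,|c_j(B^{-j}\xi)|^2.
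\]
The integral of the right hand side is $\alpha(F)\sum_j\int_{\R^n}|\widehat F||c_j|^2\le\alpha(F)\beta(F)\|c\|^2$. The formula for $S_Fe^l_{j,k}$ is immediate from \eqref{syn}. Changing variables and periodizing in $\langle S_Fc,f\rangle$ gives \eqref{ana}.
\end{proof}

Fix a tame orthonormal wavelet $\Theta\in\cL$, so that $S_\Theta$ is unitary. The {\it transition operator} of a tame $F$ is
\[
R_F=S_\Theta^*S_F:\cH\to\cH.
\]
Thus $F$ is a Riesz wavelet if and only if $R_F$ is invertible. Given a bounded $\Z^n$-periodic scalar function $m$, let $m\cdot F$ be the tuple with Fourier transform $m\widehat F$, and define $M_m$ on $\cH$ by $(M_mc)_j=mc_j$. By \eqref{syn},
\begin{equation}\label{rules}
R_{F+z\Theta}=R_F+z\quad(z\in\C),\qquad R_{m\cdot F}=R_FM_m.
\end{equation}

Let $G$ be the group of affine maps of $\R^n$ generated by $B$ and the translations by $\Z^n$. The linear part of $g\in G$ equals $B^{\nu(g)}$ for a unique integer $\nu(g)$. The map $\nu:G\to\Z$ is a homomorphism whose kernel consists of translations. Hence $G$ is countable and solvable, and therefore amenable. An affine map other than the identity fixes only a null set, so $G$ acts freely on an invariant Borel set of full measure.

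For $g\in G$ and $x\in Q$ define the $L\times L$ matrix
\begin{equation}\label{ag}
a_g(x)=\ch_Q(gx)\sum_{k}\widehat\Theta(x+k)^*\,\widehat F\big(B^{\nu(g)}(x+k)\big).
\end{equation}
The sum runs over those $k\in\Z^n$ for which $g$ has the form $y\mapsto B^{\nu(g)}(y+k)-k'$ with $k'\in\Z^n$.

\begin{lemma}\label{kernel}
If $F$ is tame and $c\in\cH$, then
\begin{equation}\label{R}
(R_Fc)_j(x)=\sum_{g\in G}b^{\nu(g)/2}a_g(x)\,c_{j-\nu(g)}(gx)\qquad\text{for a.e. }x\in Q.
\end{equation}
\end{lemma}

\begin{proof}
Formulas \eqref{syn} and \eqref{ana} give
\[
(R_Fc)_j(x)=\sum_{i\in\Z}\sum_{k\in\Z^n}b^{i/2}\,\widehat\Theta(x+k)^*\widehat F(B^i(x+k))\,c_{j-i}(B^i(x+k)).
\]
This series converges absolutely a.e., by Lemma \ref{bessel} applied to absolute values. For each $x,i,k$ there is exactly one $k'\in\Z^n$ with $B^i(x+k)-k'\in Q$. Since $c_{j-i}$ is periodic, grouping the terms according to the map $y\mapsto B^i(y+k)-k'$ yields \eqref{R}.
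\end{proof}

\section{Towers for the group of dilations and translations}\label{S3}

In this section we cut the orbits of $G$ into finite pieces on which the transition operator acts as a matrix.

\begin{definition}
A {\it castle} is a finite or countable family of pairs $(U_t,\Sigma_t)$, called towers, where $U_t\subset Q$ is a Borel set and $\Sigma_t\subset G$ is a finite set containing the identity. We require that the {\it levels} $gU_t$, for all $t$ and $g\in\Sigma_t$, are pairwise disjoint subsets of $Q$. Their union $Y$ is the {\it support} of the castle. The sets $\{gx:g\in\Sigma_t\}$, $x\in U_t$, are its {\it columns}.

A castle {\it isolates} a tame $F$ if, for a.e. $y\in Y$ and every $g\in G$ such that $gy\in Y$ and $a_g(y)\ne0$, the points $y$ and $gy$ lie in the same column.
\end{definition}

Given a castle, let $P=M_{\ch_Y}$ and define
\[
\cU:P\cH\to\bigoplus_t\ell^2\big(\Z,L^2(U_t,(\C^L)^{\Sigma_t})\big),
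\qquad
(\cU c)_{t,j,g}(x)=b^{\nu(g)/2}c_{j-\nu(g)}(gx).
\]
The levels partition $Y$ and the Jacobian of $g$ has modulus $b^{\nu(g)}$, so $\cU$ is unitary. If a function $m$ is constant on each column, then $\cU M_m\cU^*$ is multiplication by the scalar $m(x)$.

\begin{lemma}\label{matrix}
If a castle isolates $F$, then $\cU PR_FP\,\cU^*$ acts on the $t$-th summand as multiplication by the block matrix
\[
\mathbf R_t(x)=\big[a_{hg^{-1}}(gx)\big]_{g,h\in\Sigma_t},\qquad x\in U_t,
\]
which does not depend on $j$.
\end{lemma}

\begin{proof}
Let $c\in P\cH$ and $g\in\Sigma_t$. By \eqref{R}, for a.e. $x\in U_t$,
\[
(\cU PR_Fc)_{t,j,g}(x)=\sum_{s\in G}a_s(gx)\,b^{\nu(sg)/2}c_{j-\nu(sg)}(sgx).
\]
A nonzero term must have $a_s(gx)\neq0$ and $sgx\in Y$. Then $sgx=hx$ for some $h\in\Sigma_t$. Since the action is free a.e., we get $s=hg^{-1}$, and the term equals $a_{hg^{-1}}(gx)(\cU c)_{t,j,h}(x)$.
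\end{proof}

Castles are supplied by the following theorem of Connes, Feldman, and Weiss \cite{CFW}; see also Ornstein and Weiss \cite{OW}. It does not require the measure to be invariant.

\begin{theorem}\label{cfw}
Suppose that a countable amenable group acts on a standard $\sigma$-finite measure space by Borel automorphisms which preserve null sets. Then, on some invariant Borel set of full measure, the orbit equivalence relation is the union of an increasing sequence of Borel equivalence relations with finite classes.
\end{theorem}

\begin{lemma}\label{nested}
There are a $G$-invariant Borel set $X\subset\R^n$ of full measure, on which $G$ acts freely, and an increasing sequence of Borel equivalence relations $\sim_r$, $r\in\N$, on $Q\cap X$ such that:
\begin{enumerate}[(i)]
\item every class of $\sim_r$ has at most $r$ elements,
\item points $x,y\in Q\cap X$ lie in the same orbit if and only if $x\sim_ry$ for some $r$,
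\item for every Borel set $Y\subset Q\cap X$, the classes of the restriction of $\sim_r$ to $Y$ are the columns of a castle with support $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Theorem \ref{cfw} to $G$, and let $X$ be the part of the resulting invariant set on which the action is free. For $x\in Q\cap X$, let $[x]_s$ be the intersection of $Q$ with the class of $x$ for the $s$-th relation, and let $[x]_0=\{x\}$. Let $s(x,r)$ be the largest $s\le r$ such that $[x]_s$ has at most $r$ elements. If $y\in[x]_{s(x,r)}$, then $[y]_s=[x]_s$ for all $s\ge s(x,r)$, and hence $s(y,r)=s(x,r)$. Therefore the sets $[x]_{s(x,r)}$ are the classes of a Borel equivalence relation $\sim_r$, which satisfies (i). Since $s(x,r)$ increases to infinity with $r$, these relations increase and satisfy (ii).

For (iii), let $U$ consist of the lexicographically smallest points of the restricted classes. For $x\in U$ let $\Sigma(x)=\{g\in G: gx\in Y,\ gx\sim_rx\}$. This set is finite because the action is free. Partition $U$ into countably many Borel sets $U_t$ on which $\Sigma(x)$ has a constant value $\Sigma_t$. If $gx=hx'$ with $x,x'\in U$, $g\in\Sigma(x)$, and $h\in\Sigma(x')$, then $x\sim_rx'$. Hence $x=x'$ and $g=h$. Thus the levels are disjoint.
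\end{proof}

For smooth wavelets we need castles with open levels.

\begin{lemma}\label{open}
Let $K\subset G$ be finite and let $\delta>0$. There is a finite castle whose levels are open subsets of $(0,1)^n$ and whose support $Y$ has the following properties: $|Q\setminus Y|<\delta$, and if $y\in Y$, $s\in K$, and $sy\in Y$, then $y$ and $sy$ lie in the same column.
\end{lemma}

\begin{proof}
Let $Y_r$ be the set of $y\in(0,1)^n\cap X$ such that $sy\sim_ry$ for every $s\in K$ with $sy\in Q$. These sets increase to $(0,1)^n\cap X$. Choose $r$ with $|Y_r|>1-\delta$, and take the castle with support $Y_r$ from Lemma \ref{nested}(iii). We can keep finitely many of its towers and replace their bases by compact subsets $C_t$ so that the levels still have total measure greater than $1-\delta$.

Let $s$ be an element of $K$ or the identity, and let $g\in\Sigma_t$, $h\in\Sigma_{t'}$. By the definition of $Y_r$ and the freeness of the action on $X$,
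\begin{equation}\label{sep}
sgC_t\cap hC_{t'}=\emptyset\qquad\text{unless }t=t'\text{ and }sg=h.
\end{equation}
These are finitely many disjointness conditions on compact sets. Hence \eqref{sep} and the inclusions $gC_t\subset(0,1)^n$ remain true when each $C_t$ is replaced by a sufficiently small open neighborhood $U_t$. The towers $(U_t,\Sigma_t)$ form the required castle.
\end{proof}

\section{Density of Riesz wavelets for real dilations}\label{S4}

In this section we prove Theorem \ref{intro1}. We begin by choosing the reference wavelet. Dai, Larson, and Speegle \cite{DLS} proved that for every real expansive $B$ there is a measurable set which tiles $\R^n$ both under the powers of $B$ and under translations by $\Z^n$. A linear change of variables gives the same statement for any full rank lattice. Let $W$ be such a set for the lattice $\Gamma=L\Z\times\Z^{n-1}$, and put
\[
W_l=W\cap\big(Q+(l-1,0,\ldots,0)+\Gamma\big),\qquad\widehat\theta^l=\ch_{W_l},\qquad l=1,\ldots,L.
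\]
The sets $W_l$ partition $W$, and each of them tiles $\R^n$ under $\Z^n$. Hence $\Theta=(\theta^1,\ldots,\theta^L)$ is a tame orthonormal wavelet.

Let $\tau:\R^n\to Q$ be reduction modulo $\Z^n$. Almost every $\xi$ can be written uniquely as $\xi=B^iw$ with $i\in\Z$ and $w\in W$. Define
\[
\Omega_r=W\cup\{\xi=B^iw\in X:\ |\xi|\le r,\ |i|\le r,\ \tau(\xi)\sim_r\tau(w)\}.
\]
These sets have finite measure. Since $\tau(\xi)$ and $\tau(w)$ lie in the same orbit, they increase to a set of full measure. Let $\cB_r$ be the linear space of all $F\in\cL$ such that $\widehat F$ takes finitely many values and vanishes outside $\Omega_r$. The spaces $\cB_r$ increase and have dense union in $\cL$. They contain $\Theta$, and all of their elements are tame.

\begin{lemma}\label{alg}
Let $F\in\cB_r$. Then:
\begin{enumerate}[(i)]
\item $R_F$ commutes with $M_m$ for every bounded $m$ which is constant on the classes of $\sim_r$,
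\item $p(R_F)=0$ for some nonzero polynomial $p$,
\item $F+z\Theta$ is a Riesz wavelet for all but finitely many $z\in\C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the castle with support $Q\cap X$ whose columns are the classes of $\sim_r$. If $a_g(y)\ne0$, then by \eqref{ag} there is a point $w=y+k\in W$ such that $\xi=B^{\nu(g)}w\in\Omega_r$ and $gy=\tau(\xi)$. Since $y=\tau(w)$, it follows that $gy\sim_ry$ for a.e. such $y$. Thus the castle isolates $F$. Here $P$ is the identity, so by Lemma \ref{matrix} the operator $\cU R_F\cU^*$ is multiplication by the matrices $\mathbf R_t(x)$. This proves (i).

For a.e. $y$ and each $l$, there is only one $k$ with $y+k\in W_l$. Therefore each row of $a_g(y)$ is either zero or a value of $\widehat F$. So the matrices $\mathbf R_t(x)$ have entries in a fixed finite set, and their size is at most $rL$. Consequently, only finitely many different matrices occur outside a null set. The product $p$ of their characteristic polynomials satisfies (ii). In particular, $R_F$ has finite spectrum, and (iii) follows from \eqref{rules}.
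\end{proof}

Lemma \ref{alg} already shows that $\cR$ is dense. To make the approximation continuous we need a substitute for convex combinations. We use a device which is standard in the theory of decomposable sets; see \cite{BC}.

For $x\in Q\cap X$, let $u_r(x)\in[0,1)$ be the smallest first coordinate of a point in the $\sim_r$ class of $x$. Each level set of $u_r$ lies in the $G$-orbit of a hyperplane, so it is null. Given weights $\lambda_1,\ldots,\lambda_q\ge0$ with sum $1$, define the {\it $r$-mixture} of $\Psi_1,\ldots,\Psi_q\in\cL$ by
\[
\Psi=\sum_{i=1}^q\ch_{Y_i}\cdot\Psi_i,
\qquad
Y_i=\{x:\lambda_1+\cdots+\lambda_{i-1}\le u_r(x)<\lambda_1+\cdots+\lambda_i\}.
\]
Terms with zero weight have no effect on $\Psi$.

\begin{lemma}\label{mix}
The $r$-mixture $\Psi$ is a jointly continuous function of the weights and of $\Psi_1,\ldots,\Psi_q$. It satisfies
\begin{equation}\label{mix1}
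\|\Psi-F\|^2\le\sum_{i:\,\lambda_i>0}\|\Psi_i-F\|^2\qquad\text{for all }F\in\cL.
\end{equation}
If all $\Psi_i$ belong to $\cB_r\cap\cR$, then so does $\Psi$.
\end{lemma}

\begin{proof}
The sets $Y_i$ partition $Q\cap X$, which gives \eqref{mix1}. If the weights converge, then the functions $\ch_{Y_i}$ converge a.e., because the level sets of $u_r$ are null. Continuity follows by dominated convergence.

Suppose that all $\Psi_i$ lie in $\cB_r\cap\cR$. Clearly $\Psi\in\cB_r$. Let $P_i=M_{\ch_{Y_i}}$. By \eqref{rules}, $R_\Psi=\sum_iR_{\Psi_i}P_i$. By Lemma \ref{alg}(i), each $R_{\Psi_i}$ commutes with $P_1,\ldots,P_q$. Hence $\sum_iR_{\Psi_i}^{-1}P_i$ is the inverse of $R_\Psi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro1}]
Choose increasing finite dimensional subspaces $\cL_r\subset\cB_r$ with dense union in $\cL$, and let $\pi_r$ be the orthogonal projection onto $\cL_r$. We first construct continuous maps
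\begin{equation}\label{hr}
h_r:\cL\to\cB_r\cap\cR\qquad\text{with}\qquad\|h_r(F)-\pi_rF\|\le1/r.
\end{equation}

Identify $\cL_r$ isometrically with $\R^d$. Enumerate the points of the grid $\delta\Z^d$ as $F_1,F_2,\ldots$, and let $(\lambda_i)$ be the corresponding partition of unity by products of one dimensional tent functions. It is locally finite, at most $2^d$ of the functions are nonzero at any point, and $\lambda_i$ is supported within distance $\delta\sqrt d$ of $F_i$. By Lemma \ref{alg}(iii), there are $\Psi_i\in\cB_r\cap\cR$ with $\|\Psi_i-F_i\|\le\delta$. Let $h_r(F)$ be the $r$-mixture of the $\Psi_i$ with weights $\lambda_i(\pi_rF)$. By Lemma \ref{mix}, $h_r$ is a continuous map into $\cB_r\cap\cR$, and
\[
\|h_r(F)-\pi_rF\|^2\le2^d(1+\sqrt d)^2\delta^2.
\]
This gives \eqref{hr} when $\delta$ is small.

Put $H(F,0)=F$. For $t=1/(r+s)$, where $r\in\N$ and $0\le s\le1$, let $H(F,t)$ be the $(r+1)$-mixture of $h_r(F)$ and $h_{r+1}(F)$ with weights $1-s$ and $s$. The definitions agree at the endpoints, where $H(F,1/r)=h_r(F)$. By Lemma \ref{mix}, the restriction of $H$ to $\cL\times(0,1]$ is continuous and has values in $\cR$. For any $F,F_0\in\cL$,
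\[
\|h_r(F)-F_0\|\le1/r+\|F-F_0\|+\|\pi_rF_0-F_0\|.
\]
Together with \eqref{mix1}, this shows that $H$ is continuous at $(F_0,0)$.

Finally, let $\cR\subset\mathcal X\subset\cL$. The map $(F,s)\mapsto H((1-s)F,s)$ contracts $\mathcal X$ within itself to the point $H(0,1)$. Distinct points $F,F'\in\mathcal X$ with $\|F-F'\|\le1$ are joined in $\mathcal X$ by the path
\[
s\mapsto H\big((1-s)F+sF',\ s(1-s)\|F-F'\|\big).
\]
This path stays in any prescribed neighborhood of $F$ once $F'$ is close enough to $F$. Hence $\mathcal X$ is locally path connected.
\end{proof}

\begin{remark}
The wavelets $\Psi\in\cB_r\cap\cR$ are trapped in the sense of the introduction. Indeed, $R_\Psi$ changes the index $j$ by at most $r$, and $R_\Psi^{-1}$ is a polynomial in $R_\Psi$ by Lemma \ref{alg}(ii). Arguing as for \eqref{sand} below, we find $J$ such that
\[
\check L^2(B^{-J}E)\subset V_0(\Psi)\subset\check L^2(B^JE),\qquad\text{where }E=\bigcup_{j<0}B^jW.
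\]
\end{remark}

\begin{remark}
Expansiveness was used only to obtain the set $W$ and to know that $B$ has infinite order, and the latter follows from the existence of $W$. Thus Theorem \ref{intro1} with $L=1$ holds for every invertible $A$ which admits a wavelet set. These matrices were characterized by Bownik and Speegle \cite{BS}. We make no claim for the dilations found by van Velthoven and Voigtlaender \cite{VV}, which admit an orthonormal wavelet but no wavelet set.
\end{remark}

\begin{remark}
For $A=2$ and $L=1$ we may take $\Theta$ to be the Shannon wavelet, which is real valued. A real valued function can be approximated by real valued elements of $\cB_r$ whose Fourier transforms vanish outside $\Omega_r\cap(-\Omega_r)$, and $z$ in Lemma \ref{alg}(iii) can be taken real. Hence real valued Riesz wavelets are dense in the real space $L^2(\R)$.
\end{remark}

\section{Schwartz class Riesz wavelets for rational dilations}\label{S5}

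In this section we prove Theorem \ref{intro2}. Let $\cD$ and $\cD_0$ denote the spaces of functions whose Fourier transforms belong to $C_c^\infty(\R^n)$ and $C_c^\infty(\R^n\setminus\{0\})$, respectively. For a lattice $\Lambda$ and a set of functions $\Phi$, write $E^\Lambda(\Phi)=\{T_\lambda\vp:\lambda\in\Lambda,\ \vp\in\Phi\}$.

\begin{definition}\label{meyer}
An {\it $(A,\Lambda)$-MRA} of multiplicity $N$ is an increasing sequence of closed subspaces $V_j=D^jV_0$, $j\in\Z$, with trivial intersection and dense union in $L^2(\R^n)$, such that $V_0$ has an orthonormal basis $E^\Lambda(\Phi)$ with $\#\Phi=N$. The elements of $\Phi$ are called scaling functions.

A {\it Meyer wavelet} is an orthonormal wavelet $\Theta\in\cD_0^L$ such that the spaces $V_j(\Theta)$ form an $(A,\Z^n)$-MRA with scaling functions in $\cD$.
\end{definition}

The following result is due to Bownik \cite[Theorems 3.2 and 5.5]{B25}.

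\begin{theorem}\label{bownik}
Every rational expansive matrix admits a Meyer wavelet with $L$ generators for some $L\in\N$.
\end{theorem}

In \cite{B25} the MRA is associated with the lattice $A\Z^n+\Z^n$. Splitting this lattice into cosets of $\Z^n$ gives the form stated here. The functions $\widehat\theta^l$ vanish near the origin because $\theta^l\perp V_0$ and $V_0$ satisfies \eqref{trap}.

For the rest of this section, $A$ is rational and $\Theta$ is a Meyer wavelet. Let $\cH_j$, $\cH_{<j}$, and $\cH_{\ge j}$ be the subspaces of sequences in $\cH$ supported on the indicated indices. Let $\cH^\infty$ be the space of finitely supported sequences of $C^\infty$ periodic functions.

\begin{definition}
A bounded operator $R$ on $\cH$ is {\it regular of width $J$} if $R$ and $R^*$ preserve $\cH^\infty$ and $R\cH_j\subset\bigoplus_{|i-j|\le J}\cH_i$ for all $j\in\Z$.
\end{definition}

Sums and products of regular operators are regular. Every $F\in\cD_0^L$ is tame, and since $B$ is expansive, only finitely many of the functions $a_g$ in \eqref{ag} are nonzero. By \eqref{syn} and \eqref{ana}, $S_F$ maps $\cH^\infty$ into $\cD_0$, and $S_F^*$ maps $\cD_0$ into $\cH^\infty$. The same holds for $\Theta$, so $R_F$ is regular. The next lemma produces a nearby transition operator whose inverse is regular too.

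\begin{lemma}\label{smooth}
Let $F\in\cD_0^L$ and $\ve>0$. There exist $z\in\C$ with $|z|=\ve$, a $C^\infty$ periodic function $m$ with $\|F-m\cdot F\|\le\ve$, and $J\in\N$ with the following property. For every $\kappa\in[0,1]$,
\[
\Psi_\kappa=z\Theta+\kappa\,m\cdot F\in\cD_0^L
\]
is a Riesz wavelet, and both $R_{\Psi_\kappa}$ and its inverse are regular of width $J$.
\end{lemma}

\begin{proof}
Choose $\delta>0$ with $\delta\beta(F)^2\le\ve^2$, and apply Lemma \ref{open} with $K=\{g:a_g\not\equiv0\}$. The resulting castle isolates $F$. The matrices $\mathbf R_t$ are $C^\infty$ on $U_t$, because the indicator in \eqref{ag} equals $1$ in each of their entries.

For $|\zeta|=1$, let $Z_t(\zeta)$ be the set of $x\in U_t$ such that $\mathbf R_t(x)$ has an eigenvalue on the ray $\{-\rho\zeta:\rho\ge\ve\}$. The set of pairs $(x,\zeta)$ with $x\in Z_t(\zeta)$ is relatively closed, and each $x$ occurs in only finitely many such pairs. By Fubini's theorem, we can fix $\zeta$ such that all the sets $Z_t(\zeta)$ are null. Replace each $U_t$ by the open set $U_t\setminus Z_t(\zeta)$, and let $z=\ve\zeta$. Then
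\begin{equation}\label{inv}
z+s\mathbf R_t(x)\quad\text{is invertible for all }x\in U_t,\ 0\le s\le1.
\end{equation}

Take $m_t\in C_c^\infty(U_t)$ with $0\le m_t\le1$. Define $m(gx)=m_t(x)$ for $x\in U_t$ and $g\in\Sigma_t$, and let $m=0$ on the rest of $Q$. The periodic extension of $m$ is $C^\infty$. Since $|Q\setminus Y|<\delta$, we can choose the $m_t$ so that $|\{x\in Q:m(x)\ne1\}|<\delta$. Then $\|F-m\cdot F\|^2\le\delta\beta(F)^2\le\ve^2$.

Fix $\kappa$ and write $R=R_F$ and $M=\kappa M_m$, so that $R_{\Psi_\kappa}=z+RM$ by \eqref{rules}. By \eqref{inv}, the matrix function
\[
\mathbf N_t(x)=\kappa m_t(x)\big(z+\kappa m_t(x)\mathbf R_t(x)\big)^{-1}
\]
is $C^\infty$ and has compact support in $U_t$. Let $N=PNP$ be the bounded operator on $\cH$ which corresponds under $\cU$ to multiplication by these matrices. Explicitly,
\[
(Nc)_j(gx)=\sum_{h\in\Sigma_t}b^{\nu(hg^{-1})/2}\,\mathbf N_t(x)_{g,h}\,c_{j-\nu(hg^{-1})}(hx),\qquad x\in U_t,\ g\in\Sigma_t.
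\]
The adjoint $N^*$ has the same form with $\mathbf N_t^*$ in place of $\mathbf N_t$. Since the castle is finite, $N$ is regular, of a width independent of $\kappa$.

As $M=PMP$ and $N=PNP$, Lemma \ref{matrix} gives $(z+MR)N=M=N(z+RM)$. Therefore,
\begin{align*}
(z+RM)(I-RN)&=z+RM-R(z+MR)N=z,\\
(I-RN)(z+RM)&=z+RM-RN(z+RM)=z.
\end{align*}
Thus $R_{\Psi_\kappa}^{-1}=z^{-1}(I-RN)$, which proves the lemma.
\end{proof}

We now show that regularity of the inverse traps the spaces $V_j(\Psi_\kappa)$, and that the trapping forces them to form an MRA.

\begin{lemma}\label{mra}
The wavelet $\Psi=\Psi_1$ from Lemma \ref{smooth} satisfies (ii) and (iii) of Theorem \ref{intro2} with
\[
\Lambda=\bigcap_{|j|\le2J}A^j\Z^n.
\]
\end{lemma}

\begin{proof}
Since $A$ is rational, $\Lambda$ is a full rank sublattice of $\Z^n$. Write $R_\kappa=R_{\Psi_\kappa}$ and $V_j=V_j(\Theta)=S_\Theta\cH_{<j}$. Let
\[
V_j^\kappa=V_j(\Psi_\kappa)=S_\Theta R_\kappa\cH_{<j},\qquad
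W_j^\kappa=S_\Theta R_\kappa\cH_j,\qquad
Z_j^\kappa=S_\Theta R_\kappa\cH_{\ge j}.
\]
Because $R_\kappa$ and $R_\kappa^{-1}$ both have width $J$,
\begin{equation}\label{sand}
V_{j-J}\subset V_j^\kappa\subset V_{j+J},\qquad V_{j+J}^\perp\subset Z_j^\kappa\subset V_{j-J}^\perp.
\end{equation}
In particular, $V^\kappa_{-2J}\subset V_{-J}\subset V^\kappa_0$ and $Z^\kappa_{i+2J}\subset V_{i+J}^\perp\subset Z^\kappa_i$. Hence,
\[
V_0^\kappa=V_{-J}+\sum_{j=-2J}^{-1}W_j^\kappa,
\qquad
Z_i^\kappa=V_{i+J}^\perp+\sum_{j=i}^{i+2J-1}W_j^\kappa\qquad(i=0,1).
\]
The spaces $V_j$ and $W_j^\kappa$ are invariant under translations by $A^{-j}\Z^n$. It follows that $V_0^\kappa$, $Z_0^\kappa$, and $Z_1^\kappa$ are invariant under translations by $\Lambda$.

Let $\Pi_\kappa$ be the projection onto $V_0^\kappa$ along $Z_0^\kappa$. It commutes with translations by $\Lambda$. It is obtained by conjugating the orthogonal projection onto $\cH_{<0}$ by $S_\Theta R_\kappa$, so it is norm continuous in $\kappa$. We claim that $\Pi_\kappa$ preserves $\cD$. Let $f\in\cD$, and let $P_j$ be the orthogonal projection onto $V_j$. By \eqref{sand},
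\[
\Pi_\kappa f=P_{-J}f+\Pi_\kappa(P_J-P_{-J})f.
\]
The first term lies in $\cD$ because the scaling functions of $\Theta$ do. By \eqref{ana}, we have $S_\Theta^*(P_J-P_{-J})f\in\cH^\infty$. Since $R_\kappa^{\pm1}$ preserve $\cH^\infty$, the second term lies in $\cD_0$. This proves the claim.

Choose $0=\kappa_0<\cdots<\kappa_p=1$ so finely that, for any two consecutive projections $\Pi=\Pi_{\kappa_{i-1}}$ and $\Pi'=\Pi_{\kappa_i}$, the operator
\[
\Pi'\Pi+(I-\Pi')(I-\Pi)=I+(\Pi'-\Pi)(2\Pi-I)
\]
is invertible. This operator intertwines $\Pi$ with $\Pi'$ and agrees with $\Pi'$ on the range of $\Pi$. Hence $\Pi'$ maps the range of $\Pi$ isomorphically onto the range of $\Pi'$. Therefore $\Pi_{\kappa_p}\cdots\Pi_{\kappa_1}$ restricts to an isomorphism of $V_0^0=V_0$ onto $V_0(\Psi)$. It commutes with translations by $\Lambda$ and maps $V_0\cap\cD$ into $\cD$.

Splitting $\Z^n$ into cosets of $\Lambda$, we see that $V_0$ has an orthonormal basis $E^\Lambda(\Phi_0)$ with $\Phi_0\subset\cD$ finite. Its image under the above isomorphism is a Riesz basis $E^\Lambda(\Phi_1)$ of $V_0(\Psi)$ with $\Phi_1\subset\cD$. Let $\Lambda^*$ be the dual lattice. The Gramian
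\[
\mathbf G(\xi)=\frac1{[\Z^n:\Lambda]}\sum_{k\in\Lambda^*}\widehat\Phi_1(\xi+k)^*\widehat\Phi_1(\xi+k)
\]
is $C^\infty$ and $\Lambda^*$-periodic, and it is uniformly positive definite by \cite[Theorem 2.3]{B00}. Setting $\widehat\Phi=\widehat\Phi_1\mathbf G^{-1/2}$ gives an orthonormal basis $E^\Lambda(\Phi)$ of $V_0(\Psi)$ with $\Phi\subset\cD$. The spaces $V_j(\Psi)=D^jV_0(\Psi)$ increase, and by \eqref{sand} they have trivial intersection and dense union. This proves (ii).

The dual basis consists of the functions $\eta^l_{j,k}=S_\Theta(R_1^{-1})^*e^l_{j,k}\in\cD_0$. Its uniqueness implies that $\eta^l_{j,k}=D^j\eta^l_{0,k}$. Moreover, $\eta^l_{0,k}$ is the only function which is orthogonal to $V_0^1$ and $Z_1^1$ and satisfies $\langle T_{k'}\psi^{l'},\eta^l_{0,k}\rangle=\delta_{k,k'}\delta_{l,l'}$. Both spaces are invariant under $\Lambda$, so $\eta^l_{0,k+\lambda}=T_\lambda\eta^l_{0,k}$ for $\lambda\in\Lambda$. Letting $k$ run over representatives of $\Z^n/\Lambda$ yields (iii).
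\end{proof}

\begin{proof}[Proof of Theorem \ref{intro2}]
The space $\cD_0^L$ is dense in $\cL$, and the wavelet in Lemma \ref{smooth} satisfies $\|\Psi_1-F\|\le(1+\sqrt L)\ve$. Together with Lemma \ref{mra}, this proves the first assertion.

Let $\mathcal S_0$ be the space of Schwartz functions with integral zero. If $F\in\mathcal S_0^L$, then
\[
|\widehat F(\xi)|\le\sigma(F)\min(|\xi|,|\xi|^{-n-1})
\]
for a continuous Schwartz seminorm $\sigma$. Hence $\beta(F)\le C\sigma(F)$. Given $\xi\ne0$, choose $j$ with $|B^j\xi|\le1<|B^{j+1}\xi|$. For $i\ge0$, both $|B^{j-i}\xi|$ and $|B^{j+1+i}\xi|^{-1}$ are at most $\|B^{-i}\|$, which is summable in $i$. Hence $\alpha(F)\le C\sigma(F)$ as well. By Lemma \ref{bessel},
\begin{equation}\label{schwartz}
\|S_F\|\le C\sigma(F)\qquad\text{for }F\in\mathcal S_0^L.
\end{equation}
Thus the Riesz wavelets in $\mathcal S_0^L$ form an open subset in the Schwartz topology. Since $C_c^\infty(\R^n)\cap\mathcal S_0$ is dense in $\mathcal S_0$, each wavelet $\Psi_1$ is a limit in $\cL$ of Riesz wavelets with generators in $C_c^\infty(\R^n)$.
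\end{proof}

\begin{remark}\label{disk}
The $L^2$ topology in Theorem \ref{intro2} cannot be replaced by the Schwartz topology. To see this we use a familiar example; compare \cite{DH}. Let $\theta$ be a dyadic Meyer wavelet on the line and let $f=D\theta$. Then $R_fe_{j,k}=e_{j+1,2k}$, so $R_f$ is an isometry which is not onto. Its spectrum is the closed unit disk, and no operator at distance less than $1$ from it is invertible. By \eqref{schwartz}, $f$ has a neighborhood in $\mathcal S_0$ which contains no Riesz wavelet.
\end{remark}

\section{Limitations imposed by bounded multiplicity}\label{S6}

In this section we prove Theorem \ref{intro3}. Let $A$ be a real expansive matrix. Fix a sublattice $\Lambda\subset\Z^n$ of finite index $q$ and a fundamental domain $Q_\Lambda$ of $\Lambda$, so that $|Q_\Lambda|=q$.

\begin{definition}
For a closed subspace $V\subset L^2(\R^n)$ with orthonormal basis $(v_i)$, let
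\[
\rho_V=\sum_i|v_i|^2,\qquad d(V)=\int_{Q_\Lambda}\rho_V\in[0,\infty].
\]
\end{definition}

For every measurable set $E$, the integral $\int_E\rho_V$ is the squared Hilbert--Schmidt norm of $\ch_EP_V$, where $P_V$ is the orthogonal projection onto $V$. Hence $\rho_V$ does not depend on the basis, up to a null set, and it increases with $V$. If $V$ is invariant under translations by $\Lambda$, then $\rho_V$ is $\Lambda$-periodic. If $V$ has an orthonormal basis $E^\Lambda(\Phi)$, then $d(V)=\#\Phi$.

The next lemma is a form of the known formula for the integral of the wavelet dimension function; see \cite{B03} for Riesz wavelets with integer dilations. We include a proof for real dilations.

\begin{lemma}\label{dim}
If $\Psi\in\cR$ and $V_0(\Psi)$ is invariant under translations by $\Lambda$, then
\[
d(V_0(\Psi))=\frac{qL}{b-1}.
\]
\end{lemma}

\begin{proof}
Write $V_j=V_j(\Psi)$. The orthogonal projection onto $V_0^\perp$ commutes with translations by $\Lambda$. Since $\Psi$ is a Riesz wavelet, it maps $\ov{\spa}\,E^{\Z^n}(\Psi)$ isomorphically onto $V_1\ominus V_0$. So $V_1\ominus V_0$ has a Riesz basis, and hence an orthonormal basis, formed by the $\Lambda$-translates of $qL$ functions. Thus $\rho_0=\rho_{V_1\ominus V_0}$ is $\Lambda$-periodic with mean value $L$. The spaces $V_j$ have trivial intersection, so
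\[
\rho(x):=\rho_{V_0}(x)=\sum_{j<0}b^j\rho_0(A^jx).
\]
If $E\subset\R^n\setminus\{0\}$ is compact, then the sets $A^jE$, $j<0$, lie in a fixed ball and have bounded overlap. Hence $\int_E\rho=\sum_{j<0}\int_{A^jE}\rho_0<\infty$, and $\rho$ is finite a.e. For every $J\in\N$,
\begin{equation}\label{rho}
\rho(x)=\sum_{j=-J}^{-1}b^j\rho_0(A^jx)+b^{-J}\rho(A^{-J}x).
\end{equation}

Let $\mathfrak M$ denote the limit of averages over large balls. For a locally integrable function which is periodic with respect to some full rank lattice, this limit equals the average over a fundamental domain. In particular, it is unchanged by a linear change of variables. For $s>0$, \eqref{rho} gives
\[
\mathfrak M\big(\min(\rho,s)\big)\le\frac L{b-1}+\mathfrak M\big(\min(b^{-J}\rho,s)\big).
\]
The last term tends to $0$ as $J\to\infty$, by dominated convergence on $Q_\Lambda$. Letting $s\to\infty$, we obtain $\mathfrak M(\rho)\le L/(b-1)$. Dropping the last term of \eqref{rho} gives the opposite inequality. Since $d(V_0)=q\,\mathfrak M(\rho)$, the lemma follows.
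\end{proof}

For a typical function, the translates of the negative dilates span a much larger space.

\begin{lemma}\label{generic}
For $f\in L^2(\R^n)$ let $\mathcal V(f)=\ov{\spa}\{T_\lambda D^{-j}f:\lambda\in\Lambda,\ j\ge1\}$. For every $s>0$, the set $\{f:d(\mathcal V(f))>s\}$ is open and dense in $L^2(\R^n)$.
\end{lemma}

\begin{proof}
If $d(\mathcal V(f))>s$, then $d(V)>s$ for some $V$ spanned by finitely many linearly independent functions $T_\lambda D^{-j}f$. The orthonormal basis obtained from these functions by the Gram--Schmidt process varies continuously under small changes of $f$. Hence the set is open.

To prove density, fix an integer $r>s$ and a bounded fundamental domain $Q^*$ of $\Lambda^*$. The matrices $B^j-B^{j'}$, $j\ne j'$, are invertible. Hence, if $k_1,\ldots,k_r\in\Lambda^*$ have sufficiently large and rapidly increasing lengths, the sets $B^j(Q^*+k_i)$, $1\le i,j\le r$, are pairwise disjoint. Let $\widehat f_0$ be the indicator function of $\bigcup_{i=1}^rB^i(Q^*+k_i)$. For $f\in L^2(\R^n)$ put
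\[
\mathbf M_f(\xi)=\big[\widehat f(B^j(\xi+k_i))\big]_{i,j=1}^r,\qquad\xi\in Q^*.
\]
Then $\mathbf M_{f+tf_0}(\xi)=\mathbf M_f(\xi)+t\mathbf I$. By Fubini's theorem, for almost every $t\in\R$ this matrix is invertible for a.e. $\xi\in Q^*$.

For such $t$, let $f'=f+tf_0$. The fibers $\big(\widehat{D^{-j}f'}(\xi+k)\big)_{k\in\Lambda^*}$, $j=1,\ldots,r$, are linearly independent for a.e. $\xi$. Applying the Gram--Schmidt process to the fibers produces $r$ functions in $\mathcal V(f')$ whose $\Lambda$-translates are orthonormal; see \cite[Proposition 1.5 and Theorem 2.3]{B00}. Hence $d(\mathcal V(f'))\ge r>s$. Since $t$ can be arbitrarily small, the set is dense.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro3}]
If $\Psi\in\cR$ and $V_0(\Psi)$ is invariant under $\Lambda$, then $\mathcal V(\psi^1)\subset V_0(\Psi)$. By Lemma \ref{dim}, $d(\mathcal V(\psi^1))\le qL/(b-1)$. By Lemma \ref{generic}, this inequality defines a closed nowhere dense subset of $\cL$.

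If the spaces $V_j(\Psi)$ form an $(A,\Lambda)$-MRA of multiplicity at most $N$, then Lemma \ref{dim} gives $q\le N(b-1)/L$. Only finitely many sublattices of $\Z^n$ have index satisfying this bound, and a finite union of nowhere dense sets is nowhere dense.
\end{proof}

\begin{remark}
Suppose that $A$ has integer entries and that the basis dual to \eqref{affine} is again a system of the form \eqref{affine}. Then $V_0(\Psi)$ is the orthogonal complement of the dual functions with $j\ge0$, so it is invariant under $\Z^n$. By Theorem \ref{intro3}, biorthogonal wavelets are therefore nowhere dense, although Riesz wavelets are dense.
\end{remark}

\end{document}
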